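\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\rd}{\mathbb R^d}
\newcommand{\Hm}{\mathcal H}
\newcommand{\St}{\mathcal S}
\newcommand{\ball}{\overline B}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\def\Xint#1{\mathchoice
  {\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
  {\XXint\scriptstyle\scriptscriptstyle{#1}}%
  {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}%
  \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
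\def\dashint{\Xint-}

\title{The Sharp Modulus of Continuity for Luzin's Condition (N)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the moduli of continuity that force a mapping with derivative in $L^n\log^\lambda L$ to satisfy Luzin's condition~(N). This closes the gap between a theorem and an example of Koskela, Mal\'y and Z\"urcher. In $W^{1,n}$, the critical modulus is $\exp(-\mu\log^{(n-1)/n}(1/r))$. More generally, given any modulus of continuity and any bound for the distribution function of the derivative, we decide whether the two together imply condition~(N). We also find the sharp exponent for the size of the exceptional set.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $d\ge n\ge2$ and $\Omega\subset\rn$ is open. The mappings in this introduction are continuous; Sections~\ref{s:positive} and~\ref{s:exceptional} do not need this restriction.

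A mapping $f\colon\Omega\to\rd$ satisfies \emph{Luzin's condition~(N)} if $\Hm^n(f(N))=0$ for every Lebesgue null set $N\subset\Omega$. Mappings in $W^{1,n}$ may fail this condition, but H\"older continuous ones do not; see Mal\'y and Martio \cite{MM}, and \cite{Z} for another proof of the positive result. One can also ask for integrability instead of continuity. By Kauhanen, Koskela and Mal\'y \cite{KKM}, the assumption
\begin{equation}\label{e:log}
\int_\Omega|Df|^n\log^\lambda(e+|Df|)\,dx<\infty
\end{equation}
implies condition~(N) if $\lambda>n-1$, but not if $\lambda=n-1$.

Koskela, Mal\'y and Z\"urcher \cite{KMZ} studied the range $0\le\lambda\le n-1$. For $\alpha,\mu>0$ and small $r$, put
\[
\omega_{\alpha,\mu}(r)=
\begin{cases}
\exp\bigl(-\mu\log^\alpha\frac1r\bigr),&\lambda<n-1,\\[2pt]
\exp\bigl(-\mu(\log\log\frac1r)^\alpha\bigr),&\lambda=n-1,
\end{cases}
\qquad
\alpha_\lambda=
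\begin{cases}
\frac{n-1-\lambda}{n},&\lambda<n-1,\\[2pt]
\frac{n-1}{n},&\lambda=n-1.
\end{cases}
\]
They proved that \eqref{e:log} and the modulus of continuity $\omega_{\alpha,\mu}$ give condition~(N) when $\alpha=\frac n{n-1}\alpha_\lambda$; for $\lambda=0$ this is H\"older continuity. Their counterexamples, outlined only when $\lambda=n-1$, cover $\alpha<\alpha_\lambda$. They left open whether the theorem or the examples could be improved.

We show that it is the theorem, and we find the exact threshold. By a \emph{modulus} we mean any nondecreasing function $\omega\colon(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$. A mapping $f$ \emph{has modulus} $\omega$ if $|f(x)-f(y)|\le\omega(|x-y|)$ for $x\ne y$. We say that $\omega$ \emph{forces condition~(N)} under some assumption on $Df$ if, for every $\Omega$, each $f\in W^{1,1}_\loc(\Omega;\rd)$ that has modulus $\omega$ and meets the assumption satisfies condition~(N).

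\begin{theorem}\label{t:log}
Let $0\le\lambda\le n-1$. A modulus $\omega$ forces condition~(N) under \eqref{e:log} if and only if
\begin{align*}
\int_0\Bigl(\frac{\log(1/\omega(r))}{\log(1/r)}\Bigr)^n\log^\lambda(1/r)\,\frac{dr}r&=\infty
&&\text{in the case }\lambda<n-1,\\
\int_0\Bigl(\frac{\log(1/\omega(r))}{\log\log(1/r)}\Bigr)^n\frac{dr}{r\log(1/r)}&=\infty
&&\text{in the case }\lambda=n-1.
\end{align*}
In particular, $\omega_{\alpha,\mu}$ forces condition~(N) if and only if $\alpha\ge\alpha_\lambda$.
\end{theorem}

The sufficiency holds in a pointwise form, for the median modulus of continuity and for general Orlicz functions; see Corollary~\ref{c:orlicz}, which contains \cite[Theorem~3.1]{KMZ}.

For $\lambda=0$, the integral above has appeared before in connection with one particular null set. Jones and Makarov \cite{JM} showed, for $n=2$, that it governs whether the image of the unit circle under a conformal mapping of the disk has area zero. Kauranen and Koskela \cite{KK} proved that its divergence gives $\Hm^n(f(\partial B))=0$ for mappings $f\in W^{1,n}(B;\rd)$ of a ball, provided that $\omega$ obeys certain smoothness and monotonicity conditions. Theorem~\ref{t:log} replaces the sphere by an arbitrary null set and removes those conditions.

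Our second result leaves the Orlicz scale altogether. If $\liminf_{r\to0}\omega(r)/r<\infty$, then mappings with modulus $\omega$ are locally Lipschitz, so the theorem covers every nontrivial modulus.

\begin{theorem}\label{t:general}
Let $m\colon[1,\infty)\to[0,\infty)$ be nonincreasing, and let $\omega$ be a modulus with $\omega(r)/r\to\infty$ as $r\to0$. Then $\omega$ forces condition~(N) under the assumption
\[
|\{x\in\Omega:|Df(x)|>t\}|\le m(t),\qquad t\ge1,
\]
if and only if
\begin{equation}\label{e:general}
\int_1^\infty t^{n-1}m(t)\,dt<\infty
\quad\text{and}\quad
\liminf_{r\to0}\frac1{\log(1/\omega(r))}\int_1^{1/r}m(t)^{1/n}\,dt=0 .
\end{equation}
\end{theorem}

The last integral is a truncated Lorentz $L^{n,1}$-norm. The $L^{n,1}$-criterion of \cite{KKM} and the H\"older criterion of \cite{MM} are thus the two extreme cases of a single condition. The other Lorentz spaces are discussed in Remark~\ref{r:lorentz}.

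Without any modulus of continuity, condition~(N) still holds off a small set. This set was shown to be zero-dimensional in \cite{MM}. In \cite[Theorem~1.2]{KMZ} it was shown to be null for the gauges $\omega_{\alpha,\mu}$ with $\alpha=\frac n{n-1}\alpha_\lambda$, where $\mu>n$ is required if $\lambda=n-1$. We obtain the optimal exponent.

\begin{theorem}\label{t:exc}
Let $0\le\lambda\le n-1$, and let $f\in W^{1,1}_\loc(\Omega;\rd)$ be continuous and satisfy \eqref{e:log}. There is a set $E$ such that $f$ satisfies condition~(N) in $\Omega\setminus E$ and $\Hm^\varphi(E)=0$ for $\varphi=\omega_{\alpha_\lambda,\mu}$ and every $\mu>0$. The statement is false if $\alpha_\lambda$ is replaced by a smaller exponent.
\end{theorem}

The argument of \cite{KMZ} finds single scales at which the energy dominates the $n$th power of the oscillation. Near the critical modulus there need not be any, and the contributions of all scales must be added up. From \cite{KK} we borrow the idea of treating mean values of $f$ as the centers of balls in the target whose radii belong to $\ell^n$. The Whitney cubes used there are not available for a general null set. We use Calder\'on--Zygmund cubes of $|Df|$ instead, as in the method of Lipschitz truncation. The main new ingredient is Lemma~\ref{l:growth}, which controls how the logarithm of the distance to a set changes when such balls are attached to the set.

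Section~\ref{s:notation} fixes the notation. The positive results are proved in Section~\ref{s:positive}. Section~\ref{s:examples} contains two examples and completes the proofs of Theorems~\ref{t:log} and~\ref{t:general}. The exceptional set is the subject of Section~\ref{s:exceptional}.

\section{Notation and preliminaries}\label{s:notation}

We write $B$ and $\ball$ for open and closed balls, $\ell(Q)$ for the side length of a cube $Q$, and $aQ$ for the concentric cube of side $a\ell(Q)$. Constants $C$ may change from line to line. The equation $\int_0\cdots=\infty$ means that the integral over $(0,r_0)$ is infinite for all small $r_0>0$.

Sobolev mappings are assumed to be defined at every point. We say that $f$ satisfies condition~(N) \emph{in} $S\subset\Omega$ if $\Hm^n(f(N))=0$ for all null sets $N\subset S$. We put
\[
m_f(t)=|\{x\in\Omega:|Df(x)|>t\}|,\qquad G_f(r)=\int_1^{1/r}m_f(t)^{1/n}\,dt\quad(0<r<1).
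\]
Let $\kappa(t)=\log(e+1/t)$ for $t>0$, and $\kappa(0)=\infty$. This function is decreasing, $t\mapsto t\kappa(t)$ is an increasing bijection of $(0,\infty)$, and
\begin{equation}\label{e:kappa}
\kappa\ge1,\qquad|\kappa'(t)|\le1/t,\qquad\kappa(2^{-k}t)\le(k+1)\kappa(t)\quad(k\ge0).
\end{equation}

\begin{definition}[median modulus \cite{KMZ}]
For $B(x,r)\subset\Omega$, let
\[
\omega_f(x,r)=\inf\bigl\{s\ge0:|\{z\in B(x,r):|f(z)-f(x)|\ge s\}|<\tfrac12|B(x,r)|\bigr\}.
\]
\end{definition}

This is an upper semicontinuous function of $r$, and $\omega_f(x,r)\le\omega(r)$ if $f$ has modulus $\omega$. Chebyshev's inequality gives
\begin{equation}\label{e:median}
\bigl|\omega_f(x,r)-|f(x)-c|\bigr|\le2\dashint_{B(x,r)}|f-c|\,dz,\qquad c\in\rd .
\end{equation}

Fix a continuous nondecreasing function $L\colon[0,\infty)\to[1,\infty)$, and set
\[
\Phi(t)=t^nL(t),\qquad
\tau(r)=\int_1^{1/r}\frac{dt}{tL(t)^{1/(n-1)}}\quad(0<r\le1).
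\]
We assume that $\tau(0+)=\infty$. (Otherwise $\int_\Omega\Phi(|Df|)\,dx<\infty$ makes $G_f$ bounded, by H\"older's inequality, and every modulus forces condition~(N).) We write $d\tau$ for the positive measure $|\tau'(r)|\,dr$. The function $u\mapsto\tau(e^{-u})$ is concave with slope at most one, so
\begin{equation}\label{e:tau}
\tau(r)\le\log(1/r),\qquad\tau(r^2)\le2\tau(r).
\end{equation}

\begin{definition}[divergence condition]
A nonnegative Borel function $\omega$, defined for small $r>0$, satisfies \eqref{D} if
\begin{equation}\label{D}\tag{D}
\int_0\Bigl(\frac{\log^+(1/\omega(r))}{\tau(r)}\Bigr)^nd\tau(r)=\infty .
\end{equation}
\end{definition}

If $L(t)=\log^\lambda(e+t)$, then near zero $\tau(r)$ is comparable to $\log^{1-\lambda/(n-1)}(1/r)$ for $\lambda<n-1$, and to $\log\log(1/r)$ for $\lambda=n-1$. In this case \eqref{D} is exactly the condition in Theorem~\ref{t:log}.

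A \emph{Frostman measure} is a finite Borel measure $\nu$ on $\rd$ with $\nu(B(y,\rho))\le\rho^n$ for all $y$ and $\rho$. By Frostman's lemma \cite[Theorem~8.8]{Mat}, every Borel set of positive $\Hm^n$-measure contains the support of a nonzero Frostman measure.

\section{A pointwise criterion for Luzin's condition~(N)}\label{s:positive}

All our positive results come from the following theorem.

\begin{theorem}\label{t:main}
Let $f\in W^{1,1}_\loc(\Omega;\rd)$ with $|Df|\in L^n(\Omega)$. Let $\sigma$ be a Borel measure on $(0,1)$ such that
\begin{equation}\label{e:sigma}
\int(1+G_f(r))^n\,d\sigma(r)<\infty .
\end{equation}
Then $f$ satisfies condition~(N) in
\[
S=\Bigl\{x\in\Omega:\int_0\kappa(\omega_f(x,r))^n\,d\sigma(r)=\infty\Bigr\}.
\]
\end{theorem}

\subsection{Estimates in the target}
In this subsection $\nu$ is a Frostman measure, and $C$ depends only on $n$. For a nonempty set $F\subset\rd$, let
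\[
\Lambda(F)=\Bigl(\int\kappa(\dist(y,F))^n\,d\nu(y)\Bigr)^{1/n}.
\]
Splitting $B(c,1)$ into dyadic annuli shows that $\Lambda(\{c\})<\infty$ for each point $c$.

\begin{lemma}\label{l:point}
Let $c\in\rd$ and $\rho(y)=|y-c|$. For every Borel set $A\subset\rd$,
\[
\int_A\frac{\kappa(\rho)^{n-1}}{\rho}\,d\nu\le C\Bigl(\int_A\kappa(\rho)^n\,d\nu\Bigr)^{\frac{n-1}n}.
\]
\end{lemma}

\begin{proof}
Let $I=\int_A\kappa(\rho)^n\,d\nu$. We may assume that $I>0$, and we choose $t>0$ with $t\kappa(t)=I^{1/n}$. Where $\rho\ge t$, we have $\rho\kappa(\rho)\ge I^{1/n}$. This part of $A$ therefore contributes at most $I/I^{1/n}$ to the left-hand side. For the rest we use the annuli $\{2^{-k}t\le\rho<2^{1-k}t\}$ and \eqref{e:kappa}. As $n\ge2$, they contribute at most
\[
\sum_{k=1}^\infty(2^{1-k}t)^n\,\frac{((k+1)\kappa(t))^{n-1}}{2^{-k}t}
=C(t\kappa(t))^{n-1}=CI^{\frac{n-1}n}.\qedhere
\]
\end{proof}

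\begin{lemma}\label{l:growth}
Let $F\subset\rd$ be nonempty, and let $F'=F\cup\bigcup_i\ball(c_i,b_i)$ for a countable family of balls with centers $c_i\in F$. If $\nu(\ball(c_i,2b_i))=0$ for all $i$, then
\[
\Lambda(F')\le\Lambda(F)+C\Bigl(\sum_ib_i^n\Bigr)^{1/n}.
\]
\end{lemma}

\begin{proof}
We may assume that $\Lambda(F)<\infty$ and, by monotone convergence, that the family is finite. Write $\delta=\dist(\cdot,F)$, $\delta'=\dist(\cdot,F')$ and $\rho_i(y)=|y-c_i|$. Almost every point satisfies $\rho_i>2b_i$ for all $i$. Up to a $\nu$-null set, we can thus split $\{\delta'<\delta\}$ into disjoint Borel sets $A_i$ such that
\[
\rho_i/2\le\rho_i-b_i=\delta'<\delta\le\rho_i\qquad\text{on }A_i .
\]
The last inequality holds because $c_i\in F$. By the mean value theorem and \eqref{e:kappa}, on $A_i$ we have
\[
\kappa(\delta')^n-\kappa(\delta)^n\le\kappa(\rho_i-b_i)^n-\kappa(\rho_i)^n\le Cb_i\,\frac{\kappa(\rho_i)^{n-1}}{\rho_i},
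\]
and also $\kappa(\rho_i)\le\kappa(\delta)$. Put $\beta=(\sum_ib_i^n)^{1/n}$. Lemma~\ref{l:point} and H\"older's inequality for sums yield
\[
\Lambda(F')^n-\Lambda(F)^n\le C\sum_ib_i\Bigl(\int_{A_i}\kappa(\delta)^n\,d\nu\Bigr)^{\frac{n-1}n}\le C\beta\,\Lambda(F)^{n-1}.
\]
Hence $\Lambda(F')^n\le(\Lambda(F)+C\beta)^n$.
\end{proof}

\subsection{Stopping cubes}
Let $f$ be as in Theorem~\ref{t:main}. Here dyadic cubes are half-open, and $C$ depends only on $n$ and $d$. Fix a dyadic cube $Q_0$ such that $3Q_0$ is compactly contained in $\Omega$. For dyadic cubes $Q\subset Q_0$, put
\[
a(Q)=\dashint_{3Q}|Df|\,dz,\qquad c_Q=\dashint_{3Q}f\,dz .
\]
For integers $j\ge2$ with $2^j\ge a(Q_0)$, let $\St_j$ be the family of maximal dyadic cubes $Q\subset Q_0$ with $a(Q)>2^j$. These cubes are pairwise disjoint, and each cube of $\St_{j+1}$ lies in a cube of $\St_j$. Let $U$ be the set of points that belong to a cube of $\St_j$ for every such $j$. With a constant $C_1=C_1(n,d)\ge1$ to be chosen, define
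\[
b_j(Q)=C_12^j\ell(Q),\qquad e_j=\Bigl(\sum_{Q\in\St_j}b_j(Q)^n\Bigr)^{1/n}.
\]

\begin{lemma}\label{l:cubes}
One can choose $C_1$ and an index $j_0$ so that the following hold.
\begin{enumerate}
\item[(i)] $\sum_{j\ge j_0}e_j^n<\infty$, and $\sum_{j=j_0}^Je_j\le CG_f(2^{-J})+C\|Df\|_{L^n(\Omega)}$ for $J\ge j_0$.
\item[(ii)] If $j\ge j_0$, $Q\in\St_j$, $Q'\in\St_{j+1}$ and $Q'\subset Q$, then $|c_{Q'}-c_Q|\le b_j(Q)$.
\item[(iii)] Let $p\ge j_0$, $R\in\St_p$, $x\in U\cap R$ and $0<r\le\ell(R)$. Then there are $j$ with $p\le j\le\log_2(1/r)$ and $Q\in\St_j$ with $Q\subset R$ such that
\[
\omega_f(x,r)\ge|f(x)-c_Q|-b_j(Q).
\]
\item[(iv)] $f$ satisfies condition~(N) in $\{x\in Q_0\setminus U:\liminf_{r\to0}\omega_f(x,r)=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $a_i=2^im_f(2^i)^{1/n}$, so that $\sum_ia_i^n\le C\|Df\|_{L^n(\Omega)}^n$. On the cubes of $\St_j$, the uncentered maximal function of $|Df|\chi_\Omega$ exceeds $2^j$. The weak type inequality, applied to the part of $|Df|$ above $2^{j-1}$, gives
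\[
e_j^n\le C2^{j(n-1)}\int_{\{|Df|>2^{j-1}\}}|Df|\,dz\le C\sum_{i\ge j-1}2^{(j-i)(n-1)}a_i^n .
\]
Summation in $j$ proves the first claim. In particular, we can fix $j_0$ with $e_j\le1$ for $j\ge j_0$, and then
\begin{equation}\label{e:side}
\ell(Q)\le2^{-j},\qquad Q\in\St_j,\ j\ge j_0 .
\end{equation}
We also obtain $e_j\le C\sum_{i\ge j-1}2^{(j-i)(n-1)/n}a_i$, whence
\[
\sum_{j=j_0}^Je_j\le C\sum_{i=1}^Ja_i+C\sup_ia_i .
\]
The second claim follows because $a_i\le2\int_{2^{i-1}}^{2^i}m_f(t)^{1/n}\,dt$.

(ii) If $P'$ is a dyadic child of $P$, then $3P'\subset3P$. Hence $a(P')\le2^na(P)$, and the Poincar\'e inequality gives
\begin{equation}\label{e:poincare}
|c_{P'}-c_P|+\dashint_{3P}|f-c_P|\,dz\le C\ell(P)a(P).
\end{equation}
Let $Q'\subset Q$ be as in (ii). By the maximality of $Q'$, each dyadic cube $P$ with $Q'\subset P\subset Q$ has $a(P)\le2^{n+j+1}$. Summing \eqref{e:poincare} along the chain from $Q$ down to such a $P$, we get
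\begin{equation}\label{e:chain}
\dashint_{3P}|f-c_Q|\,dz\le C2^j\ell(Q).
\end{equation}
The choice $P=Q'$ proves (ii) for large $C_1$.

(iii) Take the dyadic cube $P\ni x$ with $r\le\ell(P)<2r$; then $P\subset R$. As $x\in U$, by \eqref{e:side} there are $j\ge p$, $Q\in\St_j$ and $Q'\in\St_{j+1}$ with $x\in Q'\subset P\subset Q\subset R$, and $r\le\ell(Q)\le2^{-j}$. The ball $B(x,r)$ lies in $3P$ and has comparable measure. So \eqref{e:chain} and \eqref{e:median} prove (iii) for large $C_1$.

(iv) Let $H_j$ be the set of points of $Q_0$ lying in no cube of $\St_j$. If $x\in H_j$, then $a(P)\le2^j$ for all dyadic cubes $P$ with $x\in P\subset Q_0$. By \eqref{e:poincare}, the points $c_P$ converge to a limit $\tilde f(x)$ as $P$ shrinks, and
\[
\dashint_{3P}|f-\tilde f(x)|\,dz\le C2^j\ell(P).
\]
Given distinct $x,x'\in H_j$, choose neighboring or equal dyadic cubes $P\ni x$, $P'\ni x'$ in $Q_0$ with the same side length, at most $2|x-x'|$. Averaging over $P\subset3P\cap3P'$ shows that $|\tilde f(x)-\tilde f(x')|\le C2^j|x-x'|$. Moreover, $\omega_f(x,r)\to|f(x)-\tilde f(x)|$ as $r\to0$, by \eqref{e:median}. Thus $f$ is Lipschitz on the intersection of $H_j$ with the set in (iv). Since $Q_0\setminus U=\bigcup_jH_j$, the claim follows.
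\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Countably many cubes $Q_0$ as above cover $\Omega$, so we fix one. By \eqref{e:sigma} the measure $\sigma$ is finite, and hence $\liminf_{r\to0}\omega_f(x,r)=0$ for each $x\in S$. In view of Lemma~\ref{l:cubes}(iv), it is enough to prove that $\Hm^n(f(S\cap U))=0$.

For $p\ge j_0$, let
\[
X_p=\bigcup_{j\ge p}\ \bigcup_{Q\in\St_j}\ball(c_Q,2b_j(Q)).
\]
Since $\sum_je_j^n<\infty$, the set $X=\bigcap_pX_p$ has $\Hm^n$-measure zero.

Fix $p\ge j_0$ and $R\in\St_p$. Define increasing subsets of $\rd$ by
\[
F_p=\{c_R\},\qquad
F_{j+1}=F_j\cup\bigcup_{Q\in\St_j,\ Q\subset R}\ball(c_Q,b_j(Q)),\quad j\ge p .
\]
By Lemma~\ref{l:cubes}(ii), the balls added to $F_j$ have their centers in $F_j$. For $0<r\le\ell(R)$, write $F(r)=F_{J+1}$, where $J=\lfloor\log_2(1/r)\rfloor\ge p$. Lemma~\ref{l:cubes}(iii) shows that
\begin{equation}\label{e:lower}
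\omega_f(x,r)\ge\dist(f(x),F(r)),\qquad x\in U\cap R,\quad0<r\le\ell(R).
\end{equation}
Consider the Borel set
\[
Z_{p,R}=\Bigl\{y\in\rd\setminus X_p:\int_{(0,\ell(R))}\kappa(\dist(y,F(r)))^n\,d\sigma(r)=\infty\Bigr\}.
\]

We claim that $\Hm^n(Z_{p,R})=0$. If not, $Z_{p,R}$ supports a nonzero Frostman measure $\nu$. As $\nu(X_p)=0$, Lemma~\ref{l:growth} applies to each pair $F_j\subset F_{j+1}$. Together with Lemma~\ref{l:cubes}(i), it gives
\[
\Lambda(F(r))\le\Lambda(\{c_R\})+C\sum_{j=p}^{J}e_j\le C'(1+G_f(r)),
\]
where $C'$ does not depend on $r$. By Tonelli's theorem and \eqref{e:sigma},
\[
\int\int_{(0,\ell(R))}\kappa(\dist(y,F(r)))^n\,d\sigma(r)\,d\nu(y)
=\int_{(0,\ell(R))}\Lambda(F(r))^n\,d\sigma(r)<\infty .
\]
This is impossible, since the inner integral on the left is infinite on $Z_{p,R}$.

Finally, let $x\in S\cap U$ with $f(x)\notin X$. Then $f(x)\notin X_p$ for some $p$, and $x$ lies in some $R\in\St_p$. By \eqref{e:lower}, $f(x)\in Z_{p,R}$. So $f(S\cap U)$ is covered by $X$ and the countably many sets $Z_{p,R}$, all of which are $\Hm^n$-null. \qed

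\subsection{Two consequences}

\begin{corollary}\label{c:orlicz}
Let $f\in W^{1,1}_\loc(\Omega;\rd)$ with $\int_\Omega\Phi(|Df|)\,dx<\infty$. Then $f$ satisfies condition~(N) in the set of all $x\in\Omega$ for which $\omega_f(x,\cdot)$ satisfies \eqref{D}.
\end{corollary}

\begin{proof}
Define $h$ on $(0,\infty)$ by $h(\tau(1/t))=t\,m_f(t)^{1/n}L(t)^{1/(n-1)}$ for $t>1$. Changing variables, we find that $G_f(r)=\int_0^{\tau(r)}h\,du$ and
\[
\int_0^\infty h^n\,du=\int_1^\infty t^{n-1}L(t)m_f(t)\,dt\le\int_\Omega\Phi(|Df|)\,dx .
\]
Hardy's inequality therefore gives $\int_0^1(G_f/\tau)^n\,d\tau<\infty$. Also $\int_0^{1/2}\tau^{-n}\,d\tau<\infty$. Now apply Theorem~\ref{t:main} with $d\sigma=\chi_{(0,1/2)}\tau^{-n}\,d\tau$.
\end{proof}

\begin{corollary}\label{c:general}
Let $f\in W^{1,1}_\loc(\Omega;\rd)$ with $|Df|\in L^n(\Omega)$, and let $\omega$ be a modulus with
\[
\liminf_{r\to0}\frac{G_f(r)}{\log(1/\omega(r))}=0 .
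\]
Then $f$ satisfies condition~(N) in the set of all $x\in\Omega$ such that $\omega_f(x,r)\le\omega(r)$ for all sufficiently small $r$.
\end{corollary}

\begin{proof}
Choose $r_i\downarrow0$ with $1+G_f(r_i)\le2^{-i}\log(1/\omega(r_i))$, and let $\sigma$ consist of the point masses $\log^{-n}(1/\omega(r_i))$ at the points $r_i$. Then \eqref{e:sigma} holds. For $x$ as in the statement, all but finitely many $r_i$ contribute at least $1$ to the integral that defines $S$.
\end{proof}

\section{Examples}\label{s:examples}

Since $\rn\subset\rd$, we may take $d=n$. We say that $f$ is a \emph{counterexample with modulus $\omega$} if $f\in W^{1,1}(\rn;\rn)$ has compact support, has modulus $\omega$, and maps a compact null set onto a cube.

\subsection{Nested annuli}
The first example follows the pattern of \cite[Section~5]{MM} and \cite[Section~4]{KMZ}, with the radial profile adapted to a given function.

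\begin{example}\label{x:annuli}
Let $\gamma\colon(0,1)\to[0,\infty)$ be a Borel function such that $s\gamma(s)\le1$ and $s\gamma(s)\to0$ as $s\to0$. Put $\Gamma(r)=\int_r^1\gamma\,ds$. Let $\omega$ be a modulus such that, for some $K>0$ and all small $r$,
\begin{equation}\label{e:hyp}
\log(1/\omega(r))\le K(1+\Gamma(r)).
\end{equation}
Then there is a counterexample $f$ with modulus $\omega$ such that
\begin{equation}\label{e:distr}
m_f(t)\le|\{x\in B(0,1):\gamma(|x|)>t\}|,\qquad t>0 .
\end{equation}
\end{example}

\subsubsection*{The construction}
Let $\varepsilon=(\log2)/(2K)$. Choose $b_1\in(0,1)$ so small that \eqref{e:hyp} holds for $r\le b_1$ and
\begin{equation}\label{e:small}
s\gamma(s)\log(4\sqrt n)\le\varepsilon,\qquad s\le b_1 .
\end{equation}
By \eqref{e:hyp}, $\Gamma(0+)=\infty$. So we can choose $a_k\in(0,b_k)$ and $b_{k+1}$ recursively with
\[
\int_{a_k}^{b_k}\gamma\,ds=\varepsilon,\qquad b_{k+1}=\frac{a_k}{2\sqrt n}.
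\]
Put $r_k=2^{-k}a_k$ and $R_k=2^{-k}b_k$, so that $r_k=4\sqrt n\,R_{k+1}$. Let $V=\{-1,1\}^n$, and for $v=(v_1,\dots,v_k)\in V^k$ let $x_v=\sum_{i=1}^k2R_iv_i$. The $2^n$ balls $\ball(x_{(v,w)},R_{k+1})$, $w\in V$, are pairwise disjoint and contained in $B(x_v,r_k)$. The Lipschitz function
\[
\phi_k(x)=\int_{r_k}^{R_k}\chi_{(|x|,\infty)}(s)\,\gamma(2^ks)\,ds
\]
equals $\varepsilon2^{-k}$ on $B(0,r_k)$ and vanishes outside $B(0,R_k)$. We define
\[
f(x)=\frac1{\sqrt n}\sum_{k=1}^\infty\ \sum_{v\in V^k}\phi_k(x-x_v)\,v_k .
\]
The $k$th term is bounded by $\varepsilon2^{-k}$, so the series converges uniformly.

\subsubsection*{The image of a null set}
The compact set $N=\{\sum_{i\ge1}2R_iv_i:v_i\in V\}$ is covered, for each $k$, by the balls $B(x_v,r_k)$, $v\in V^k$. Their total measure is $Ca_k^n$, so $|N|=0$. The point $\sum_i2R_iv_i$ is mapped to $\varepsilon n^{-1/2}\sum_i2^{-i}v_i$. Thus $f(N)$ is a cube.

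\subsubsection*{The derivative}
The annuli $\{r_k<|x-x_v|<R_k\}$, $k\ge1$, $v\in V^k$, are pairwise disjoint. On each of them only one summand has a nonzero derivative, and its norm is $\gamma(2^k|x-x_v|)$. Off the annuli, all summands have derivative zero almost everywhere. By scaling, the norm of the derivative on the $2^{nk}$ annuli of generation $k$ has the same distribution as $\gamma(|x|)$ on $\{a_k<|x|<b_k\}$. Since $\gamma(|x|)\le1/|x|$ is integrable on the unit ball, the series converges in $W^{1,1}$, and \eqref{e:distr} holds.

\subsubsection*{The modulus}
The $k$th partial sum is $(1/a_k)$-Lipschitz, and the remainder is bounded by $\varepsilon2^{-k}$. If $r_{k+1}<|x-y|\le r_k$, it follows that
\[
|f(x)-f(y)|\le(1+2\varepsilon)2^{-k}.
\]
The interval $[r_{k+1},b_1]$ consists of the intervals $[a_i,b_i]$, $i\le k+1$, and a remainder whose measure with respect to $ds/s$ is $k\log(2\sqrt n)+(k+1)\log2$. By \eqref{e:small},
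\[
\Gamma(r_{k+1})\le\Gamma(b_1)+2(k+1)\varepsilon .
\]
Now \eqref{e:hyp} and the choice of $\varepsilon$ give $2^{-k}\le C\omega(r_{k+1})$, with $C$ independent of $k$. Hence $|f(x)-f(y)|\le C\omega(|x-y|)$ for $|x-y|\le r_1$, and also for larger distances because $f$ is bounded. Multiplying $f$ by a small positive constant completes the example.

\subsection{Derivatives outside $L^n$}
That condition~(N) can fail below $W^{1,n}$, even for homeomorphisms, is well known; see \cite{Kau}. We need to prescribe both the distribution of the derivative and the modulus.

\begin{example}\label{x:cubes}
Let $m\colon[1,\infty)\to[0,\infty)$ be nonincreasing with $\int_1^\infty t^{n-1}m(t)\,dt=\infty$, and let $\omega$ be a modulus with $\omega(r)/r\to\infty$ as $r\to0$. Then there is a counterexample $f$ with modulus $\omega$ such that $m_f(t)\le m(t)$ for $t\ge1$.
\end{example}

\subsubsection*{The construction}
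We may replace $m(t)$ by $\min\{m(t),t^{-n}\}$. Indeed, if $m(T)\ge T^{-n}$ for arbitrarily large $T$, then each interval $[T/2,T]$ contributes a fixed amount to the new integral; otherwise nothing changes for large $t$. Put $p_j=m(2^j)-m(2^{j+1})$. Then $p_j\le2^{-jn}$ and $m(2^j)=\sum_{i\ge j}p_i$, and therefore $\sum_j2^{jn}p_j=\infty$.

Let $J_0=\{0\}$, and choose finite sets of integers $J_1,J_2,\dots$ with
\[
\min J_k\ge\max J_{k-1}+2,\qquad\sum_{j\in J_k}2^{jn}p_j\ge2 .
\]
Then choose powers of two $1=\ell_0>\ell_1>\cdots$ such that, for $k\ge1$,
\begin{equation}\label{e:ell}
\ell_k^n\,\#J_k\le1,\qquad\omega(r)\ge2^{k+\max J_k}\,r\quad(0<r\le\ell_k).
\end{equation}
Let $\mathcal D_k$ be the family of closed dyadic cubes of side $\ell_k$ in $P_0=[0,1]^n$, and let $z_P$ be the center of $P$. Set $j(P_0)=0$. For $k\ge1$ we have $\sum_{j\in J_k}\lfloor2^{jn}p_j\ell_k^{-n}\rfloor\ge\ell_k^{-n}$. So we can assign an index $j(P)\in J_k$ to each $P\in\mathcal D_k$ in such a way that
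\begin{equation}\label{e:assign}
(2^{-j}\ell_k)^n\,\#\{P\in\mathcal D_k:j(P)=j\}\le p_j,\qquad j\in J_k .
\end{equation}

Let $P\in\mathcal D_k$. Set $h_P=0$ outside $2P$, and $h_P=z_{P'}-z_P$ on $\frac12P'$ for each $P'\in\mathcal D_{k+1}$ contained in $P$. Two of the cubes $\frac12P'$ are at distance at least $\ell_{k+1}/2$, and their distance to $\rn\setminus2P$ is at least $\ell_k/2$. Hence these values are $(1+\sqrt n)$-Lipschitz. We extend $h_P$ to a $C_0$-Lipschitz mapping of $\rn$, where $C_0=C_0(n)$. Note that $|h_P|\le C_0\ell_k$.

Next we attach to each $P\in\mathcal D_k$ a closed cube $D(P)$ of side $2^{-j(P)}\ell_k$. Let $D(P_0)=P_0$. Given $D(P)$, let $T_P$ be the homothety of ratio $2^{j(P)+1}$ that takes $D(P)$ onto $2P$. For $P'\subset P$ as above, let $D(P')$ be concentric with $T_P^{-1}(\frac12P')$. It is contained in that cube because $j(P')\ge j(P)+2$. Finally, put
\[
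f_k=\sum_{P\in\mathcal D_k}h_P\circ T_P,\qquad f=c\sum_{k=0}^\infty f_k ,
\]
with a small constant $0<c\le1/(2C_0)$. The cubes $D(P)$ of one generation are disjoint, so $|f_k|\le C_0\ell_k$ and the series converges uniformly.

\subsubsection*{The image of a null set}
By \eqref{e:assign}, the compact set $N=\bigcap_k\bigcup_{P\in\mathcal D_k}D(P)$ has measure at most $\sum_{j\in J_k}p_j$ for all $k\ge1$. So $|N|=0$. If cubes $P_k\in\mathcal D_k$ decrease to a point $y$, then the point of $\bigcap_kD(P_k)$ is mapped to $c\sum_k(z_{P_{k+1}}-z_{P_k})=c(y-z_{P_0})$. Thus $f(N)$ is a cube.

\subsubsection*{The derivative}
The summand $c\,h_P\circ T_P$ is $2^{j(P)}$-Lipschitz, vanishes off $D(P)$, and is constant on each $D(P')$. The derivatives of different summands therefore live on sets that are disjoint up to null sets. By \eqref{e:assign} and $\sum_j2^jp_j<\infty$, the series converges in $W^{1,1}$, and
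\[
m_f(t)\le\sum_{2^j>t}p_j\le m(t),\qquad t\ge1 .
\]

\subsubsection*{The modulus}
For $k\ge1$ and $r=|x-y|$, \eqref{e:ell} and the monotonicity of $\omega$ give
\[
|f_k(x)-f_k(y)|\le2C_0\min\{2^{\max J_k}r,\ell_k\}\le2C_02^{-k}\omega(r).
\]
The mapping $f_0$ is bounded and Lipschitz, so it has modulus $C\omega$. Hence $f$ has modulus $\omega$ if $c$ is small enough.

\subsection{Proofs of Theorems~\ref{t:log} and~\ref{t:general}}
Theorem~\ref{t:log} is the case $L(t)=\log^\lambda(e+t)$ of the next result.

\begin{theorem}\label{t:orlicz}
A modulus $\omega$ forces condition~(N) under $\int_\Omega\Phi(|Df|)\,dx<\infty$ if and only if it satisfies \eqref{D}.
\end{theorem}

\begin{proof}
Sufficiency follows from Corollary~\ref{c:orlicz}. Suppose that \eqref{D} fails, and define a nondecreasing function $k$ by $k(\tau(r))=\log^+(1/\omega(r))$. Then $\int_1^\infty(k(u)/u)^n\,du<\infty$, which by monotonicity implies $k(u)/u\to0$. Let $h(u)=\min\{1,k(2u)/u\}$ for $u\ge1$ and $h(u)=0$ for $u<1$. Then $h\in L^n(0,\infty)$ and $h(u)\to0$ as $u\to\infty$. Put
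\[
\gamma(s)=\frac{h(\tau(s))}{sL(1/s)^{1/(n-1)}} .
\]
We have $s\gamma(s)\le1$ and $s\gamma(s)\to0$. For small $r$ and $u=\tau(r)$,
\[
\Gamma(r)=\int_0^uh(v)\,dv\ge\int_{u/2}^u\frac{k(2v)}v\,dv\ge k(u)\log2 .
\]
So Example~\ref{x:annuli} provides a counterexample $f$ with modulus $\omega$. By \eqref{e:distr} and $L(\gamma(s))\le L(1/s)$,
\[
\int_{\rn}\Phi(|Df|)\,dx\le C\int_0^1\gamma(s)^nL(1/s)s^{n-1}\,ds=C\int_0^\infty h^n\,du<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
If \eqref{e:general} holds, we apply Corollary~\ref{c:general} on bounded open subsets of $\Omega$. If the first condition in \eqref{e:general} fails, we use Example~\ref{x:cubes}.

Assume that the first condition holds and the second fails. Let $\rho(t)$ be the radius of a ball of measure $m(t)$. Since $m$ is monotone, $t\rho(t)\to0$ as $t\to\infty$. Let $\gamma_0(s)$ be the length of the interval $\{t\ge1:\rho(t)>s\}$, and put $\gamma(s)=\min\{\gamma_0(s),1/s\}$. If $t\ge1$ and $\gamma_0(s)>t$, then $\rho(t)>s$. It follows that $|\{x:\gamma(|x|)>t\}|\le m(t)$ for $t\ge1$. Taking $t=\eta/s$ with an arbitrary $\eta>0$, we also see that $s\gamma_0(s)\to0$. In particular, $\gamma=\gamma_0$ near zero. By Fubini's theorem,
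\[
\Gamma(r)+C\ge\int_r^\infty\gamma_0\,ds=\int_1^\infty(\rho(t)-r)^+\,dt\ge\int_1^{1/r}\rho(t)\,dt-1 .
\]
As the lower limit in \eqref{e:general} is positive, \eqref{e:hyp} holds. Example~\ref{x:annuli} now gives the required mapping.
\end{proof}

\begin{remark}\label{r:lorentz}
Suppose that $|Df|$ belongs to the Lorentz space $L^{n,q}$. If $1<q\le n$, then $\exp(-\mu\log^\alpha(1/r))$ forces condition~(N) exactly when $\alpha\ge1-1/q$. Indeed, $|Df|\in L^n$, and $G_f(r)=o(\log^{1-1/q}(1/r))$ by H\"older's inequality. For smaller $\alpha$, apply Theorem~\ref{t:general} with $m(t)=t^{-n}\log^{n(\alpha-1)}(e+t)$. If $q>n$, the choice $m(t)=t^{-n}/\log(e+t)$ shows that no modulus with $\omega(r)/r\to\infty$ forces condition~(N).
\end{remark}

\section{The exceptional set}\label{s:exceptional}

By a \emph{gauge} we mean a right-continuous modulus $\varphi$, extended by $\varphi(0)=0$, and $\Hm^\varphi$ is the Hausdorff measure built from $\varphi(\diam A)$. We call $f$ a \emph{precise representative} if $f(x)=c$ whenever $\dashint_{B(x,r)}|f-c|\,dz\to0$ as $r\to0$. Continuous mappings have this property.

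\begin{theorem}\label{t:excgeneral}
\emph{(a)} Let $f\in W^{1,1}_\loc(\Omega;\rd)$ be a precise representative such that $\int_\Omega\Phi(|Df|)\,dx<\infty$. There is a set $E$ such that $f$ satisfies condition~(N) in $\Omega\setminus E$, and $\Hm^\varphi(E)=0$ for every gauge $\varphi$ that satisfies \eqref{D} and
\begin{equation}\label{e:regular}
\varphi(r)\le\tau(r)^{-n-\varepsilon}\quad\text{for some $\varepsilon>0$ and all small $r$.}
\end{equation}

\emph{(b)} If a gauge $\varphi$ does not satisfy \eqref{D}, there is a continuous $f\in W^{1,1}(\rn;\rd)$ with $\int_{\rn}\Phi(|Df|)\,dx<\infty$ that violates condition~(N) in the complement of every $\Hm^\varphi$-null set.
\end{theorem}

Thus \eqref{D} is necessary and sufficient among the gauges with \eqref{e:regular}. We make no positive claim for other gauges. For $L(t)=\log^\lambda(e+t)$, all the gauges $\omega_{\alpha,\mu}$ satisfy \eqref{e:regular}, so Theorem~\ref{t:exc} is a special case.

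We use the following standard density lemma in the form given in \cite[Lemma~5.1]{KMZ}.

\begin{lemma}\label{l:density}
Let $v\ge0$ be integrable on $\Omega$, let $\varphi$ be a gauge, and let $A\subset\Omega$ be a Lebesgue null set. If $\limsup_{r\to0}\varphi(2r)^{-1}\int_{B(x,r)}v\,dz>1$ for every $x\in A$, then $\Hm^\varphi(A)=0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:excgeneral}]
(a) Let $E$ be the set of points $x$ at which $\omega_f(x,\cdot)$ does not satisfy \eqref{D}. By Corollary~\ref{c:orlicz}, $f$ satisfies condition~(N) in $\Omega\setminus E$.

Fix $\varphi$. For positive integers $p$, define $\rho_p$ by $\tau(\rho_p)=p$, and put $k_p=\log^+(1/\varphi(\rho_p))$. By monotonicity, \eqref{D} for $\varphi$ is equivalent to
\begin{equation}\label{e:sum}
\sum_p(k_p/p)^n=\infty .
\end{equation}
Replacing $\varphi(r)$ by $\max\{\varphi(r),r\}$ can only increase $\Hm^\varphi$. By \eqref{e:tau}, it preserves \eqref{e:regular}, and it replaces $k_p$ by a number not less than $\min\{k_p,p\}$, so it preserves \eqref{e:sum} as well. We may thus assume that $\varphi(r)\ge r$. Then the set
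\[
A=\Bigl\{x\in\Omega:\limsup_{r\to0}\frac1{\varphi(2r)}\int_{B(x,r)}\Phi(|Df|)\,dz>1\Bigr\}
\]
is null by Lebesgue's differentiation theorem, and $\Hm^\varphi(A)=0$ by Lemma~\ref{l:density}. We show that $E\subset A$.

Let $x\in\Omega\setminus A$; for ease of notation, assume that $x=0$. We estimate
\[
I(r)=\int_{B(0,r)}|Df(z)|\,|z|^{1-n}\,dz
\]
for $r=\rho_p^2$ and large $p$. The points where $|Df(z)|\le|z|^{-1/2}$ contribute at most $C\rho_p$. At the other points, $L(|Df(z)|)\ge L(|z|^{-1/2})$. By H\"older's inequality, those of them in the annulus $W_q=\{\rho_{q+1}^2\le|z|<\rho_q^2\}$, $q\ge p$, contribute at most
\[
\Bigl(\int_{B(0,\rho_q^2)}\Phi(|Df|)\,dz\Bigr)^{\frac1n}
\Bigl(\int_{W_q}\frac{dz}{|z|^nL(|z|^{-1/2})^{1/(n-1)}}\Bigr)^{\frac{n-1}n}.
\]
The first integral is at most $2\varphi(2\rho_q^2)\le2\varphi(\rho_q)$. The second equals $C(\tau(\rho_{q+1})-\tau(\rho_q))=C$. Choose $\delta>0$ with $(n+\varepsilon)(\frac1n-\delta)>1$. Then \eqref{e:regular} gives
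\begin{align*}
I(\rho_p^2)&\le C\rho_p+C\sum_{q\ge p}\varphi(\rho_q)^{1/n}\\
&\le C\rho_p+C\varphi(\rho_p)^\delta\sum_{q\ge p}q^{-(n+\varepsilon)(\frac1n-\delta)}\le C\varphi(\rho_p)^\delta .
\end{align*}

With $r_i=2^{-i}r$ we have $\sum_{i\ge0}r_i\dashint_{B(0,r_i)}|Df|\,dz\le CI(r)$. By the Poincar\'e inequality, the means of $f$ over $B(0,r)$ therefore converge to a point $c$ as $r\to0$, and $\dashint_{B(0,r)}|f-c|\,dz\le CI(r)$. As $f$ is a precise representative, $c=f(0)$. Hence \eqref{e:median} gives $\omega_f(0,r)\le C\varphi(\rho_p)^\delta$ for $r\le\rho_p^2$. By \eqref{e:tau}, $\rho_{2p}\le\rho_p^2$, and so
\[
\log(1/\omega_f(0,r))\ge\delta k_p-C\qquad\text{when }2p\le\tau(r)\le2p+2 .
\]
Since $k_p\to\infty$, \eqref{e:sum} shows that $\omega_f(0,\cdot)$ satisfies \eqref{D}. Thus $x\notin E$.

(b) The modulus $\omega=\varphi^{1/n}$ does not satisfy \eqref{D} either. The proof of Theorem~\ref{t:orlicz} gives a mapping $f$ with modulus $\omega$ and $\int_{\rn}\Phi(|Df|)\,dx<\infty$ that takes a null set $N$ onto a cube. For every set $A$ we have $(\diam f(A))^n\le\varphi(\diam A)$. Consequently, $\Hm^\varphi(E)=0$ implies $\Hm^n(f(E))=0$, and then $\Hm^n(f(N\setminus E))>0$.
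\end{proof}

\end{document}
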